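\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Xf}{\mathfrak{X}}
\newcommand{\Ff}{\mathfrak{F}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\title{Milnor fibers of real arrangements by rotation}
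\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of M\"ucksch and Yoshinaga that the Milnor fiber of a complexified real arrangement is homotopy equivalent to the combinatorial Milnor fiber of its oriented matroid. The cells of their complex label convex strata in the infinite cyclic cover of the complement. The union of these strata meets each orbit of scalar rotation in an interval, and so retracts onto a copy of the Milnor fiber. We also recover their model of the whole fibration, and its quasi-fibration property for every oriented matroid.
\end{abstract}

\keywords{Milnor fiber, oriented matroid, Salvetti complex, cyclic cover}
\subjclass[2020]{Primary: 32S55, 52C35; Secondary: 52C40}

\maketitle

\section{Introduction}

Away from its zero set, a nonconstant homogeneous polynomial on $\CC^\ell$ is the projection of a fiber bundle over $\CC^\times$ \cite{Mil}. We consider products $Q=\prod_{e\in E}\alpha_e$ of $n\geq1$ real linear forms, one for each hyperplane of an arrangement $\Ac$ in $\RR^\ell$. The total space is then the complexified complement $\Xf=\CC^\ell\setminus Q^{-1}(0)$, and $\Ff=Q^{-1}(1)$ is the \emph{Milnor fiber} of $\Ac$.

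Salvetti \cite{Sal} described the homotopy type of $\Xf$ by a finite poset $\Sc$ built from the oriented matroid of $\Ac$. For $\Ff$, models were found by Orlik and Randell \cite{OR} for generic arrangements, and by Brady, Falk and Watt \cite{BFW} for reflection arrangements. M\"ucksch and Yoshinaga \cite{MY} settled the general real case. They define the \emph{tope-rank subdivision} of $\Sc$, a map $\wt Q$ from it to a four-cell circle, and the \emph{combinatorial Milnor fiber} $\wt\Ff$ as the preimage of a vertex. Their main theorem \cite[Thm.~4.9]{MY} is
\[
|\wt\Ff|\simeq\Ff .
\]
Their proof, the only one we know of, has four stages. Shellability and PL topology show that the subdivision is a cell complex homeomorphic to $|\Sc|$. Discrete Morse theory shows that $\wt Q$ is a poset quasi-fibration. A relative version of Salvetti's theorem compares $\wt Q$ with $Q$ through the Boolean arrangement. Finally, Quillen's Theorem~B identifies the fibers.

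In this paper we prove the same theorem, for the same poset, with none of these stages (Theorem~\ref{thm:main}). First, $\wt\Ff$ is a subposet of an infinite cyclic cover of the \emph{unsubdivided} poset $\Sc$ (Corollary~\ref{cor:sub}). Second, every finite subposet of this cover is weakly equivalent to the union of the corresponding strata in the cyclic cover of $\Xf$ (Lemma~\ref{lem:strata}). Third, for $\wt\Ff$ this union meets every orbit of scalar rotation in an interval, and the midpoints form a copy of $\Ff\times\RR_{>0}$ (Lemma~\ref{lem:rotation}). Both lemmas are proved by straight-line homotopies. Apart from textbook topology, we use only McCord's theorem on finite spaces and the existence of minimal galleries between chambers.

The accompanying results of \cite{MY} are thus no longer needed for the main theorem, but the same description gives short proofs of them too. We obtain the cell structure and the comparison of $\wt Q$ with $Q$ for real arrangements (Proposition~\ref{prop:cells} and Theorem~\ref{thm:square}), and the quasi-fibration property for all oriented matroids (Theorem~\ref{thm:pqf}).

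Several ingredients come from earlier work. That $\Ff$ has the homotopy type of an infinite cyclic cover of $\Xf$ is classical, see \cite[\S4.5]{Suc}, and the models of \cite{BFW} are also found inside covering spaces. Our strata are lifts of the complex sign strata of Bj\"orner and Ziegler \cite{BZ}, and Lemma~\ref{lem:strata} is a variant of Salvetti's theorem. Delucchi and Falk \cite{DF} used a discrete form of scalar rotation to study deconing. The new point is that rotation singles out exactly the poset $\wt\Ff$.

\medskip\noindent
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:subdiv} recalls the definition of $\wt\Ff$ and places it in the cyclic cover. Section~\ref{sec:fiber} proves the main theorem, and Section~\ref{sec:fibration} treats the accompanying results.

\section{Preliminaries}\label{sec:prelim}

\subsection{Posets as topological spaces}

For a poset $P$, let $|P|$ be the realization of its order complex. Subposets carry the induced order. We also regard $P$ itself as a space, whose open sets are the order ideals. The principal ideals $P_{\leq x}$ form a basis of contractible open sets.

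\begin{theorem}[{McCord \cite[Thms.~2 and 6]{McC}}]\label{thm:mccord}
Let $P$ be a finite poset.
\begin{enumerate}
\item[(i)] There is a weak homotopy equivalence $\mu:|P|\to P$, natural in $P$.
\item[(ii)] A continuous map $f:Y\to P$ is a weak homotopy equivalence if $f^{-1}(P_{\leq x})$ is weakly contractible for every $x\in P$.
\end{enumerate}
\end{theorem}

In (ii), $\mu$ lifts through $f$ up to homotopy. If $Y$ has the homotopy type of a CW complex, the lift $|P|\to Y$ is a homotopy equivalence by Whitehead's theorem. If $Y$ is a finite poset, (ii) is Quillen's fiber lemma.

Let $\Lambda=\frac12\ZZ$ be the face poset of the real line subdivided at the integers. Its order is
\[
j\preceq k \iff j=k,\ \text{ or }\ j\in\ZZ\text{ and }|j-k|=\tfrac12 .
\]
The symbols $<$ and $\leq$ between numbers keep their usual meaning. The quotient $\Cc=\Lambda/2\ZZ$ is the face poset of a circle with two vertices and two edges.

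\subsection{Oriented matroids}

We follow \cite[Ch.~4]{OM}. Let $\Lc\subseteq\{+,-,0\}^E$ be the set of covectors of a simple oriented matroid, ordered componentwise by $0<+$ and $0<-$. For the arrangement $\Ac$, the covectors are the sign vectors $\sgn(x)=(\sgn\alpha_e(x))_{e\in E}$ of the points $x\in\RR^\ell$. The set $\Lc$ is closed under negation and under composition, where $(\sigma\circ\tau)_e$ is $\sigma_e$ if $\sigma_e\neq0$ and is $\tau_e$ otherwise.

Put $z(\sigma)=\{e\mid\sigma_e=0\}$. The covectors with $z(\sigma)=\emptyset$ are the \emph{topes}, and they form the set $\Tc$. For topes $T,R$ put
\[
S(T,R)=\{e\mid T_e\neq R_e\},\quad d(T,R)=|S(T,R)|,\quad \varepsilon(T)=|\{e\mid T_e=-\}| .
\]
Then $\varepsilon(T)\equiv\varepsilon(R)+d(R,T)\pmod 2$. Any two topes $T,R$ are joined by a \emph{minimal gallery}, that is, a sequence of topes in which the signs in $S(T,R)$ are flipped one at a time \cite[Prop.~4.2.3]{OM}. For $\Ac$, one follows a generic segment between the two chambers.

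\subsection{The Salvetti poset}

This is the set $\Sc=\{(\sigma,T)\in\Lc\times\Tc\mid\sigma\leq T\}$, ordered by
\[
(\sigma,T)\leq(\tau,R)\iff\sigma\geq\tau\text{ and }\sigma\circ R=T .
\]
If $(\sigma,T)\leq(\tau,R)$, then every tope $U\geq\sigma$ satisfies
\begin{equation}\label{eq:gate}
d(R,U)=d(R,T)+d(T,U),
\end{equation}
because $S(R,T)$ is disjoint from $z(\sigma)$ and $S(T,U)$ is contained in it.

\section{The tope-rank subdivision and the cyclic cover}\label{sec:subdiv}

For $(\sigma,T)\in\Sc$ and $k\in\Lambda$ with $0\leq k\leq|z(\sigma)|$, put
\[
\sigma^T_k=\{U\in\Tc\mid U\geq\sigma,\ d(T,U)\preceq k\}.
\]
For an integer $j$, the set $\sigma^T_{j+1/2}$ is written $\sigma^T_{[j,j+1]}$ in \cite{MY}. For a nonempty set $\mathfrak a$ of topes, let $p(\mathfrak a)$ be the largest covector below all of them. It is the composition of all their common lower bounds.

\begin{definition}[{\cite[Defs.~3.1, 3.5, 4.1]{MY}}]\label{def:MY}
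The \emph{tope-rank subdivision} $\Rc$ is the set of pairs $(\sigma^T_k,T)$, ordered by
\[
(\mathfrak a,T)\leq(\mathfrak b,R)\iff\mathfrak a\subseteq\mathfrak b\text{ and }p(\mathfrak a)\circ R=T .
\]
For $k=0$ or $k=|z(\sigma)|$ the set $\sigma^T_k$ consists of one tope $U$, and the pair stands for the vertex $(\{U\},U)$. Define
\[
\wt Q:\Rc\to\Cc,\qquad(\sigma^T_k,T)\mapsto k+\varepsilon(T)\bmod 2 .
\]
The \emph{combinatorial Milnor fiber} is $\wt\Ff=\wt Q^{-1}(0)$.
\end{definition}

In \cite{MY} the poset $\Rc$ is called $\mathrm{rksd}\,\Sc$, and the elements $0,\frac12,1,\frac32$ of $\Cc$ are called $(+,+)$, $(0,+)$, $(-,-)$, $(0,-)$. The convention on vertices is implicit there, and is needed for the relation to be reflexive.

Call a triple $(\sigma,T,k)\in\Sc\times\Lambda$ \emph{reduced} if
\begin{equation}\label{eq:reduced}
0<k<|z(\sigma)|\qquad\text{or}\qquad 0=k=|z(\sigma)| .
\end{equation}

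\begin{lemma}\label{lem:triples}
The map $(\sigma,T,k)\mapsto(\sigma^T_k,T)$ is a bijection from the reduced triples onto $\Rc$. In these coordinates,
\[
(\sigma,T,k)\leq(\tau,R,l)\iff(\sigma,T)\leq(\tau,R)\text{ and }k+d(R,T)\preceq l .
\]
\end{lemma}

\begin{proof}
We first show that $p(\sigma^T_k)=\sigma$ for a reduced triple. This is clear if $\sigma=T$. Otherwise, let $\rho>\sigma$ be a covector. We must find a tope in $\sigma^T_k$ which is not above $\rho$. Split the nonempty set $z(\sigma)\setminus z(\rho)$ into the part $A$ where $\rho$ agrees with $T$ and the remaining part $B$. With $\rho'=\sigma\circ(-\rho)$, join the topes
\[
T,\qquad\rho'\circ T,\qquad\rho'\circ(-T),\qquad\sigma\circ(-T)
\]
by minimal galleries. The result is a minimal gallery of topes above $\sigma$ which flips first $A$, then $z(\rho)$, then $B$. One of its topes is above $\rho$ only if nothing in $A$ and everything in $B$ has been flipped. This can happen only at an end of the gallery, and not at both ends. As $0<k<|z(\sigma)|$, the set $\sigma^T_k$ contains an inner tope of the gallery or both of its ends. So $p(\sigma^T_k)=\sigma$.

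The gallery also shows that every integer $j\preceq k$ occurs as $d(T,U)$ with $U\in\sigma^T_k$. Hence $(\sigma^T_k,T)$ determines $\sigma$ and $k$, and the map is injective. It is surjective by the convention on vertices.

Applying $p$ to an inclusion $\sigma^T_k\subseteq\tau^R_l$ gives $\sigma\geq\tau$. So the relation in Definition~\ref{def:MY} says that $(\sigma,T)\leq(\tau,R)$ and $\sigma^T_k\subseteq\tau^R_l$. Given the first condition, \eqref{eq:gate} turns the second into $k+d(R,T)\preceq l$.
\end{proof}

From now on we write the elements of $\Rc$ as reduced triples.

\begin{definition}
The \emph{cyclic cover} of $\Sc$ is
\[
\wh\Sc=\{(\sigma,T,k)\in\Sc\times\ZZ\mid k\equiv\varepsilon(T)\bmod2\},
\]
where $(\sigma,T,k)\leq(\tau,R,l)$ means that $(\sigma,T)\leq(\tau,R)$ and $k+d(R,T)=l$.
\end{definition}

This relation is transitive by \eqref{eq:gate}. Since $\preceq$ is equality on the integers, Lemma~\ref{lem:triples} gives the following.

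\begin{corollary}\label{cor:sub}
The combinatorial Milnor fiber $\wt\Ff$ is the subposet of $\wh\Sc$ defined by \eqref{eq:reduced}.\qed
\end{corollary}

\section{The Milnor fiber of a real arrangement}\label{sec:fiber}

In this section the oriented matroid is that of $\Ac$. Consider the infinite cyclic cover
\[
\wh\Xf=\{(v,t)\in\Xf\times\RR\mid Q(v)\in\RR_{>0}\exp(\pi it)\}
\]
of $\Xf$. An \emph{angle vector} of $v\in\Xf$ is a vector $\theta\in\RR^E$ with $\alpha_e(v)\in\RR_{>0}\exp(\pi i\theta_e)$ for all $e$. For $(v,t)\in\wh\Xf$, choose one with $\sum_e\theta_e=t$ and put
\[
\sigma_e=\sgn\sin(\pi\theta_e),\qquad T_e=(-1)^{\lfloor\theta_e\rfloor},\qquad k=\sum_{e\in E}\lfloor\theta_e\rfloor .
\]
Two choices of $\theta$ differ by even integers with sum zero, so they give the same triple. We have $\sigma=\sgn(\im v)$ and $T=\sigma\circ\sgn(\re v)$, and $k\equiv\varepsilon(T)\pmod2$. We therefore obtain maps
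\[
c:\Xf\to\Sc,\quad v\mapsto(\sigma,T),\qquad\quad
\wh c:\wh\Xf\to\wh\Sc,\quad(v,t)\mapsto(\sigma,T,k).
\]
Adding $2$ to $t$ adds $2$ to $k$.

\begin{lemma}\label{lem:strata}
The map $\wh c$ is continuous, and for every finite subposet $P\subseteq\wh\Sc$ its restriction $\wh c^{\,-1}(P)\to P$ is a weak homotopy equivalence. So is $c:\Xf\to\Sc$.
\end{lemma}

\begin{proof}
Fix $x=(\tau,R,l)\in\wh\Sc$ and let $W=c^{-1}(\Sc_{\leq(\tau,R)})$. A point $v$ with $c(v)=(\sigma,T)$ lies in $W$ if and only if $\sigma_e=R_e$ for $e\notin z(\tau)$ and $T_e=R_e$ for $e\in z(\sigma)$. Choose integers $m_e$ with $(-1)^{m_e}=R_e$ and $\sum_em_e=l$. Then $v\in W$ if and only if $v$ has an angle vector with
\[
\theta_e\in(m_e,m_e+1)\ \text{ for }e\notin z(\tau),\qquad
\theta_e\in(m_e-1,m_e+1)\ \text{ for }e\in z(\tau).
\]
So $W$ is open, and on $W$ this angle vector is unique and depends continuously on $v$. Moreover, $\lfloor\theta_e\rfloor$ equals $m_e-1$ for $e\in S(R,T)$ and $m_e$ otherwise. Hence
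\[
\wh c\,\Bigl(v,\sum_e\theta_e\Bigr)=\bigl(\sigma,T,l-d(R,T)\bigr),
\]
which is the only element of $\wh\Sc_{\leq x}$ over $(\sigma,T)$. Thus $\wh c^{\,-1}(\wh\Sc_{\leq x})$ is the graph of $\sum_e\theta_e$ over $W$, a single open sheet of the covering. In particular, $c$ and $\wh c$ are continuous.

Choose $v_0$ with $\sgn(\im v_0)=\tau$ and $\sgn(\re v_0)=R$, so that $c(v_0)=(\tau,R)$. For $v\in W$ with $c(v)=(\sigma,T)$ we have
\[
c\bigl(\lambda v+(1-\lambda)v_0\bigr)=c(v)\qquad(0<\lambda\leq1).
\]
Indeed, the imaginary part has sign vector $\sigma$ because $\tau\leq\sigma$, and for $e\in z(\sigma)$ both $\alpha_e(v)$ and $\alpha_e(v_0)$ are real of sign $R_e$. So every union of fibers of $c$ in $W$ which contains $v_0$ is star-shaped about $v_0$. The set $W$ is such a union, and for $x\in P$ the set $\wh c^{\,-1}(P_{\leq x})$ projects homeomorphically onto such a union. Now apply Theorem~\ref{thm:mccord}(ii).
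\end{proof}

\begin{lemma}\label{lem:rotation}
The space $\wh c^{\,-1}(\wt\Ff)$ deformation retracts onto a subspace homeomorphic to $\Ff\times\RR_{>0}$.
\end{lemma}

\begin{proof}
Let $\Ff_+=Q^{-1}(\RR_{>0})$. Since $Q$ is homogeneous of degree $n$, we have $\Ff_+\cong\Ff\times\RR_{>0}$, and rotation gives a homeomorphism
\[
\Ff_+\times\RR\to\wh\Xf,\qquad(u,s)\mapsto(\exp(\pi is)\,u,\ ns).
\]
We use $(u,s)$ as coordinates on $\wh\Xf$. Let $\theta$ be an angle vector of $u$ with sum zero, and put
\[
N_u(s)=\sum_{e\in E}\lfloor\theta_e+s\rfloor .
\]
This integer-valued function is nondecreasing, right-continuous, and unbounded in both directions. Write $N_u(s^-)$ for its left limit. If $\wh c$ sends $(u,s)$ to $(\sigma,T,k)$, then
\[
k=N_u(s),\qquad|z(\sigma)|=N_u(s)-N_u(s^-),
\]
since $z(\sigma)$ consists of the $e$ for which $\theta_e+s$ is an integer. By Corollary~\ref{cor:sub}, the point $(u,s)$ lies in $\wh c^{\,-1}(\wt\Ff)$ if and only if
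\begin{equation}\label{eq:cross}
N_u(s^-)<0<N_u(s)\qquad\text{or}\qquad N_u(s^-)=0=N_u(s).
\end{equation}

Define $a(u)\leq b(u)$ by
\[
a(u)=\min\{s\mid N_u(s)\geq0\},\qquad b(u)=\min\{s\mid N_u(s)\geq1\}.
\]
The first case of \eqref{eq:cross} says that $a(u)=s=b(u)$, and the second that $a(u)<s<b(u)$. So for each $u$, the solutions $s$ form a point or an open interval, with midpoint $h(u)=\frac12(a(u)+b(u))$.

The function $h$ is continuous. Indeed, given $\delta>0$, every $u'\in\Ff_+$ close enough to $u$ has an angle vector with sum zero whose entries are within $\delta$ of those of $\theta$. Then $N_u(s-\delta)\leq N_{u'}(s)\leq N_u(s+\delta)$ for all $s$, so $a$ and $b$ change by at most $\delta$. Therefore
\[
(u,s)\mapsto\bigl(u,(1-\lambda)s+\lambda h(u)\bigr)\qquad(0\leq\lambda\leq1)
\]
is a deformation retraction of $\wh c^{\,-1}(\wt\Ff)$ onto the graph of $h$, which is homeomorphic to $\Ff_+$.
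\end{proof}

\begin{theorem}[{\cite[Thm.~4.9]{MY}}]\label{thm:main}
For every real arrangement $\Ac$ there is a homotopy equivalence $|\wt\Ff|\simeq\Ff$. In particular, the oriented matroid of $\Ac$ determines the homotopy type of $\Ff$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:rotation}, $\wh c^{\,-1}(\wt\Ff)$ is homotopy equivalent to the smooth manifold $\Ff$, so it has the homotopy type of a CW complex. By Lemma~\ref{lem:strata} and the remark after Theorem~\ref{thm:mccord}, it is also homotopy equivalent to $|\wt\Ff|$.
\end{proof}

\begin{example}
Let $\Ac$ consist of $n\geq2$ lines in $\RR^2$. There are $n$ topes of each parity. By Corollary~\ref{cor:sub}, $\wt\Ff$ has $n$ vertices $(T,T,0)$, and $n$ edges $(\mathbf 0,T,k)$ for each $k=1,\dots,n-1$. The edges with $k=1$ form a cycle through all the vertices. Hence $\Ff$ is homotopy equivalent to a wedge of $n(n-1)-n+1=(n-1)^2$ circles. For $Q=xy(x-y)$ there are four, as in \cite[Ex.~4.10]{MY}.
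\end{example}

\section{The combinatorial Milnor fibration}\label{sec:fibration}

The proof of the main theorem is complete, and we turn to the accompanying results. Let $q:\Rc\to\Sc$ be the poset map $(\sigma,T,k)\mapsto(\sigma,T)$.

\subsection{The cell structure}

For a real arrangement, rescaling the forms makes the rank of a tope a linear function on the zonotope. The slices which appear below are known in discrete geometry as $k$-set polytopes, see \cite{AW}.

\begin{proposition}[{cf.\ \cite[Thm.~3.7]{MY}}]\label{prop:cells}
For a real arrangement and $y\in\Sc$, the ideal $\Sc_{\leq y}$ is the poset of nonempty faces of a convex polytope, and $q^{-1}(\Sc_{\leq y})$ is that of a polytopal subdivision of it. Consequently, $\Rc$ is the face poset of a regular cell complex PL homeomorphic to $|\Sc|$, and $\wt\Ff$ is a subcomplex.
\end{proposition}

\begin{proof}
Fix a tope $B$ and a point $w$ of its chamber. Put $\beta_e=\alpha_e/\alpha_e(w)$ and $Z=\sum_e[0,\beta_e]\subseteq(\RR^\ell)^*$. Evaluation at a point with sign vector $\sigma$ is minimized on the face
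\[
Z_\sigma=\sum_{e\in S(B,T)}\beta_e+\sum_{e\in z(\sigma)}[0,\beta_e],\qquad\text{where }T=\sigma\circ B .
\]
Thus $Z_\sigma\mapsto(\sigma,T)$ identifies the face poset of $Z$ with $\Sc_{\leq(\mathbf 0,B)}$.

Call evaluation at $w$ the height. On $Z_\sigma$ it ranges from $d(B,T)$ to $d(B,T)+|z(\sigma)|$. Cut $Z$ at all integer heights. The resulting open cells are the nonempty sets of points in the relative interior of some $Z_\sigma$ whose height lies in a given open cell $k+d(B,T)\in\Lambda$ of the line. Such a set is nonempty exactly when $(\sigma,T,k)$ is reduced. One cell is a face of another exactly when this holds both for their faces of $Z$ and for their cells of the line. By \eqref{eq:gate}, this is the order of Lemma~\ref{lem:triples}. This proves the first claim for all $y\leq(\mathbf 0,B)$, hence for all $y$.

In particular, each $|\Rc_{\leq x}|$ is a ball with boundary $|\Rc_{<x}|$, and these balls form a regular cell complex. The order ideal $\wt\Ff$ is a subcomplex. A PL homeomorphism $|\Rc|\to|\Sc|$ is built by induction on $y$: the PL homeomorphism already defined between the boundaries of the PL balls $|q^{-1}(\Sc_{\leq y})|$ and $|\Sc_{\leq y}|$ extends by coning.
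\end{proof}

\subsection{Comparison with the geometric fibration}

\begin{theorem}[{\cite[Thm.~4.5]{MY}}]\label{thm:square}
For a real arrangement there are homotopy equivalences $g:|\Rc|\to\Xf$ and $\gamma:|\Cc|\to\CC^\times$ with $Q\circ g\simeq\gamma\circ|\wt Q|$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:cells} and Theorem~\ref{thm:mccord}, $q$ is a weak equivalence, and by Lemma~\ref{lem:strata} so is $c$. Hence there is a homotopy equivalence $g$ with $c\circ g\simeq q\circ\mu$. Since $\CC^\times$ is a $K(\ZZ,1)$, it remains to compare the induced maps on fundamental groups.

The projection $\wh\Sc\to\Sc$ is a covering, trivial over each principal ideal, and $2\ZZ$ acts simply transitively on its fibers. Let $\omega:\pi_1(\Sc)\to2\ZZ$ be its monodromy. Identify $\pi_1(\CC^\times)$ and $\pi_1(\Cc)$ with $2\ZZ$ by means of $t\mapsto\exp(\pi it)$ and $\Lambda\to\Cc$. Since $\wh c$ is an equivariant lift of $c$, we have $Q_*=\omega\circ c_*$.

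On the pullback of $\wh\Sc$ along $q$, consider the map
\[
\Rc\times_\Sc\wh\Sc\to\Lambda,\qquad\bigl((\sigma,T,j),(\sigma,T,k)\bigr)\mapsto j-k .
\]
It preserves the order by Lemma~\ref{lem:triples}, lifts $\wt Q$, and drops by $2$ when $k$ grows by $2$. So $\wt Q_*=-\omega\circ q_*$, and hence $(Q\circ g)_*=-\wt Q_*\circ\mu_*$. It now suffices to choose $\gamma$ inducing $-1$ on $2\ZZ$.
\end{proof}

\subsection{Arbitrary oriented matroids}

Without a realization there is no rotation. We replace it by an argument with ascending links, in the manner of Bestvina and Brady \cite{BB}.

We need the following standard facts, which \cite{MY} also uses in part. Let $U$ be a tope of a simple oriented matroid of rank at least $2$. Then $\partial U=\{\tau\in\Lc\mid\mathbf 0<\tau<U\}$ is the face poset of a PL sphere. Its facets are obtained from $U$ by setting one coordinate $e$ to zero, where flipping $e$ in $U$ gives a tope. Every minimal gallery from $U$ to $-U$ orders these coordinates, and this order is a shelling \cite[Prop.~4.3.1]{OM}. A nonempty proper initial segment of the shelling forms a PL ball, whose complement in the sphere is an open ball \cite[Prop.~4.7.26, Thm.~4.7.21]{OM}.

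\begin{lemma}\label{lem:link}
Let $(\sigma,T)\in\Sc$, and let $U\geq\sigma$ be a tope with $0<d(T,U)<|z(\sigma)|$. Then the poset $K=\{\tau\in\Lc\mid\sigma\leq\tau<U,\ \tau\circ T=U\}$ has contractible order complex.
\end{lemma}

\begin{proof}
Restricting the oriented matroid to $z(\sigma)$, we may assume that $\sigma=\mathbf 0$ and $U\neq\pm T$. Shell $\partial U$ by a minimal gallery from $U$ through $T$ to $-U$. The facets with their zero in $S(T,U)$ come first. They form a nonempty proper initial segment, as the first steps of minimal galleries from $U$ to $T$ and to $-T$ show. Let $D$ be the ball they generate.

If $\tau\in D$, then $z(\tau)$ meets $S(T,U)$, so $\tau\circ T\neq U$. Conversely, let $\tau\in\partial U$ with $\tau\circ T\neq U$. The first step of a minimal gallery from $U$ to $\tau\circ T$ flips an element of $z(\tau)\cap S(T,U)$, so $\tau\in D$. Hence $K=\partial U\setminus D$, and $|K|$ is a deformation retract of the open ball $|\partial U|\setminus|D|$.
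\end{proof}

\begin{theorem}[{\cite[Thm.~4.3]{MY}}]\label{thm:pqf}
For every simple oriented matroid, $\wt Q$ is a poset quasi-fibration. That is, for $j\preceq k$ in $\Cc$, the inclusion $|\wt Q^{-1}(\Cc_{\preceq j})|\hookrightarrow|\wt Q^{-1}(\Cc_{\preceq k})|$ is a homotopy equivalence.
\end{theorem}

\begin{proof}
Put $\Rc_j=\wt Q^{-1}(j)$. Reorienting one element of $E$ replaces $\wt Q$ by $\wt Q+1$. The automorphism $(\sigma,T,k)\mapsto(\sigma,\sigma\circ(-T),|z(\sigma)|-k)$ of $\Rc$ replaces $\wt Q$ by $-\wt Q$. So it suffices to treat the inclusion of $\Rc_1$ into $\Rc_0\cup\Rc_{1/2}\cup\Rc_1$.

By Lemma~\ref{lem:triples}, every $y=(\sigma,T,k)\in\Rc_{1/2}$ has a largest face $r(y)$ in $\Rc_0$. It is $(\sigma,T,k-\frac12)$ if $k>\frac12$, and $(T,T,0)$ if $k=\frac12$. Extended by the identity, $r$ is a poset retraction with $r(y)\leq y$, so it gives a deformation retraction of $|\Rc_0\cup\Rc_{1/2}|$ onto $|\Rc_0|$. By symmetry, $|\Rc_{1/2}\cup\Rc_1|$ deformation retracts onto $|\Rc_1|$.

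We claim that $|r|:|\Rc_{1/2}|\to|\Rc_0|$ is a homotopy equivalence. Granting this, $|\Rc_0\cup\Rc_{1/2}|$ also deformation retracts onto $|\Rc_{1/2}|$. No chain meets both $\Rc_0$ and $\Rc_1$, so $|\Rc_0\cup\Rc_{1/2}\cup\Rc_1|$ deformation retracts onto $|\Rc_{1/2}\cup\Rc_1|$, and then onto $|\Rc_1|$, as required.

To prove the claim we apply Theorem~\ref{thm:mccord} to $r:\Rc_{1/2}\to\Rc_0$. The preimage of a vertex $(U,U,0)$ is the ideal $A_U=\{(\tau,U,\frac12)\mid\tau<U\}$ of $\Rc_{1/2}$, with largest element $(\mathbf 0,U,\frac12)$. For any other $x=(\sigma,T,k)\in\Rc_0$, let $I$ be the principal ideal of $\Rc_{1/2}$ generated by $(\sigma,T,k+\frac12)$. By Lemma~\ref{lem:triples},
\[
r^{-1}\bigl((\Rc_0)_{\leq x}\bigr)=I\cup\bigcup_{U\in\sigma^T_k}A_U ,
\]
and $I\cap A_U$ is dual to the poset $K$ of Lemma~\ref{lem:link}. So the realization of this preimage is the cone $|I|$ with pairwise disjoint cones $|A_U|$ attached along contractible subcomplexes. It is therefore contractible.
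\end{proof}

\section{Conclusion}

Condition \eqref{eq:cross} explains the two kinds of cells in $\wt\Ff$. As a point of $\Ff$ is rotated, the sum of its rounded angles either rests at zero or jumps over it. The first case gives a vertex, and the second a cell of positive dimension.

Section~\ref{sec:fiber} does not use that the forms $\alpha_e$ are pairwise non-proportional. Hence Theorem~\ref{thm:main} also holds for products of real linear forms with repeated factors, if $E$ indexes the factors with multiplicity and $\wt\Ff$ is defined as the subposet \eqref{eq:reduced} of $\wh\Sc$.

One result of \cite{MY} is neither used nor reproved here: that $\Rc$ is a regular PL subdivision of $\Sc$ also when the oriented matroid is not realizable \cite[Thms.~3.2 and 3.7]{MY}.

\begin{thebibliography}{BFW18}

\bibitem[AW03]{AW} A.~Andrzejak and E.~Welzl, \emph{In between $k$-sets, $j$-facets, and $i$-faces: $(i,j)$-partitions}, Discrete Comput. Geom. \textbf{29} (2003), 105--131.

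\bibitem[BB97]{BB} M.~Bestvina and N.~Brady, \emph{Morse theory and finiteness properties of groups}, Invent. Math. \textbf{129} (1997), 445--470.

\bibitem[B+99]{OM} A.~Bj\"orner, M.~Las Vergnas, B.~Sturmfels, N.~White and G.~M.~Ziegler, \emph{Oriented matroids}, 2nd ed., Cambridge University Press, 1999.

\bibitem[BZ92]{BZ} A.~Bj\"orner and G.~M.~Ziegler, \emph{Combinatorial stratification of complex arrangements}, J. Amer. Math. Soc. \textbf{5} (1992), 105--149.

\bibitem[BFW18]{BFW} T.~Brady, M.~J.~Falk and C.~Watt, \emph{Noncrossing partitions and Milnor fibers}, Algebr. Geom. Topol. \textbf{18} (2018), 3821--3838.

\bibitem[DF17]{DF} E.~Delucchi and M.~J.~Falk, \emph{An equivariant discrete model for complexified arrangement complements}, Proc. Amer. Math. Soc. \textbf{145} (2017), 955--970.

\bibitem[McC66]{McC} M.~C.~McCord, \emph{Singular homology groups and homotopy groups of finite topological spaces}, Duke Math. J. \textbf{33} (1966), 465--474.

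\bibitem[Mil68]{Mil} J.~Milnor, \emph{Singular points of complex hypersurfaces}, Ann. of Math. Studies 61, Princeton University Press, 1968.

\bibitem[MY25]{MY} P.~M\"ucksch and M.~Yoshinaga, \emph{Milnor fibrations and oriented matroids}, arXiv:2508.15331.

\bibitem[OR93]{OR} P.~Orlik and R.~Randell, \emph{The Milnor fiber of a generic arrangement}, Ark. Mat. \textbf{31} (1993), 71--81.

\bibitem[Sal87]{Sal} M.~Salvetti, \emph{Topology of the complement of real hyperplanes in $\CC^N$}, Invent. Math. \textbf{88} (1987), 603--618.

\bibitem[Suc14]{Suc} A.~I.~Suciu, \emph{Hyperplane arrangements and Milnor fibrations}, Ann. Fac. Sci. Toulouse Math. (6) \textbf{23} (2014), 417--481.

\end{thebibliography}

\end{document}
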